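\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\HH}{{\mathbb H}^3}
\newcommand{\UU}{{\mathbb U}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\PSL}{\operatorname{PSL}(2,\C)}
\newcommand{\sys}{\operatorname{sys}}
\newcommand{\dist}{\operatorname{dist}}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem*{NNTheorem}{Theorem}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}
\newtheorem{Problem}{Problem}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\theoremstyle{remark}
\newtheorem*{NNRemark}{Remark}

\begin{document}

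\title[Mapping tori of large genus]
{Hyperbolic and Teichm\"uller geometry of mapping tori are not
comparable uniformly in the genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 57K32, 30F40, 32G15; Secondary 57M12}
\keywords{Teichm\"uller geodesic, pseudo-Anosov map, bounded geometry,
double limit theorem, branched cover, complex length}

\maketitle
\tableofcontents

%======================================================================
\section{Introduction}

\subsection{Pseudo-Anosov maps and their axes}

Let $S$ be a closed oriented surface of genus $g\ge 2$. A pseudo-Anosov
homeomorphism $\varphi$ of $S$ preserves a unique geodesic $t\mapsto X_t$
in the Teichm\"uller space, called the \textit{axis} of $\varphi$. If
$x+iy$ is a flat coordinate of the quadratic differential associated to
$\varphi$, then $X_t$ is the conformal class of the metric
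$e^{2t}dx^2+e^{-2t}dy^2$.

We denote by $\ell_X(\gamma)$ the length of the geodesic representative of
a closed curve $\gamma$ in a hyperbolic surface or $3$-manifold $X$, and by
$\sys X$ the length of the shortest closed geodesic. A Teichm\"uller
geodesic is \textit{$\epsilon$-thick} if $\sys X_t\ge\epsilon$ for all $t$.
All manifolds and orbifolds are oriented.

\subsection{Two metrics on a mapping torus}
\label{ss:two:metrics}

By a theorem of W.~Thurston~\cite{Thurston}, the mapping torus $M_\varphi$
carries a hyperbolic metric, which is unique by Mostow rigidity. It also
carries the \textit{singular Solv metric}
$$
e^{2t}dx^2+e^{-2t}dy^2+dt^2\,,
$$
which is explicit. In a fixed genus, and in the thick case, the second metric
is a model for the first one, see~\cite{Minsky:93}, \cite{Minsky:94},
\cite{Minsky:01} and~\cite{Rafi}.

\begin{NNTheorem}[Y.~Minsky; K.~Rafi]
For any $g\ge2$ and $\epsilon>0$ there exist $\epsilon'>0$ and $K$ such that
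the following holds for any pseudo-Anosov map $\varphi$ in genus $g$.
\begin{itemize}
\item[{\rm (i)}] If the axis is $\epsilon$-thick, then
$\sys M_\varphi\ge\epsilon'$.
\item[{\rm (ii)}] If $\sys M_\varphi\ge\epsilon$, then the axis is
$\epsilon'$-thick.
\item[{\rm (iii)}] If the axis is $\epsilon$-thick, then the lifts of the two
metrics to the universal cover of $M_\varphi$ are equivariantly
$K$-quasi-isometric.
\end{itemize}
\end{NNTheorem}

The question studied in this paper is whether $\epsilon'$ and $K$ can be
chosen independently of $g$. We show that the answer is negative for each of
the three assertions.

\subsection{Complex length}

A loxodromic isometry of $\HH$ is conjugate to $z\mapsto e^\lambda z$, where
$\lambda$ lies in the right half-plane
$$
\UU:=\{\lambda\in\C\ |\ \Re\lambda>0\}\,.
$$
We call any such $\lambda$ a \textit{complex length} of the isometry, or of the
corresponding closed curve. It is defined modulo $2\pi i$, and its real part is
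the length of the closed geodesic.

\subsection{Admissible covers}

Fix a pseudo-Anosov map $\varphi:S\to S$, a fixed point $p$ of $\varphi$, and a
smooth simple closed curve $\gamma_0\subset S\setminus\{p\}$ which does not
separate $S$.

\begin{Definition}
An \textit{admissible cover} $(\Sigma,\psi,\gamma)$ of
$(S,\varphi,p,\gamma_0)$ consists of
\begin{itemize}
\item a finite connected cover $\Sigma\to S$, branched at most over $p$, such
that all local degrees are at most two, and at least one preimage of $p$ has
local degree one;
\item a lift $\psi:\Sigma\to\Sigma$ of a positive power of $\varphi$;
\item a closed curve $\gamma\subset\Sigma$ which projects homeomorphically
onto $\gamma_0$.
\end{itemize}
\end{Definition}

The map $\psi$ is pseudo-Anosov. Its axis is formed by the conformal
structures $Y_t$ on $\Sigma$ induced from $X_t$. The next Lemma says that the
Teichm\"uller geometry of admissible covers is uniformly controlled.

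\begin{Lemma}
\label{lm:uniform}
For any admissible cover and any $t$ one has
$$
\sys Y_t\ge\sys X_t
\qquad\text{and}\qquad
\ell_{Y_t}(\gamma)\le\ell_{X_t\setminus\{p\}}(\gamma_0)\,.
$$
The stable translation length of $\gamma$ for the singular Solv metric of
$M_\psi$ lies between two positive constants which do not depend on the cover.
\end{Lemma}

\begin{proof}
By the Schwarz lemma, a closed curve in $Y_t$ of length less than $\sys X_t$
projects into an embedded disc in $X_t$. Since there is at most one branch
value, every component of the preimage of this disc is a disc. Thus, the curve
is contractible.

Removing $p$ and its preimages we get an unramified cover, which is a local
isometry of the complete hyperbolic metrics. Filling in the punctures does not
increase lengths. This proves the second inequality.

Finally, the projection $M_\psi\to M_\varphi$ preserves the Solv lengths of
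paths. Hence, the stable length of $\gamma$ is at least the stable length of
$\gamma_0$, which is positive, and at most the length of the curve $\gamma_0$.
\end{proof}

%======================================================================
\section{Complex lengths in mapping tori of admissible covers}
\label{sec:results}

\subsection{Historical remarks}

The singular Solv metric was introduced by J.~Cannon and
W.~Thurston~\cite{Cannon:Thurston}. The proofs of the Theorem in
section~\ref{ss:two:metrics}, as well as the proof of the double limit theorem
in~\cite{Thurston}, use compactness arguments in a fixed genus. Explicit
dependence on the topology is known for some related estimates, see the papers
of D.~Futer and S.~Schleimer~\cite{Futer:Schleimer} and of T.~Aougab, P.~Patel
and N.~Vlamis~\cite{APV}. K.~Rafi~\cite{Rafi} showed that an individual curve
can be short along a Teichm\"uller geodesic without being short in the
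corresponding $3$-manifold. In a fixed genus some other curve must then be
short in the manifold.

Several comparisons between the two geometries do hold with absolute
constants. The inequality of L.~Bers~\cite{Bers} bounds the length of a curve in
the quasi-Fuchsian manifold $Q(X_-,X_+)$ by twice its length on $X_-$ or on
$X_+$. S.~Kojima and G.~McShane~\cite{Kojima:McShane} bound the ratio of the
volume of $M_\varphi$ to $|\chi(S)|$ by $3\pi$ times the entropy of $\varphi$;
see also~\cite{Brock:Bromberg}. We do not know of a printed formulation of the
uniformity question for thick axes, nor of an earlier answer to it.

Our construction borrows several ideas. Branched covers along geodesic
submanifolds with wide collars go back to M.~Gromov and
W.~Thurston~\cite{Gromov:Thurston}. On the sphere at infinity such a cover
looks like a flap sewn into a slit. The effect of a small surgery of this kind
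on moduli is a form of the Schiffer variation, and slits and flaps were used to
change moduli of curve families by S.~Merenkov~\cite{Merenkov} and by M.~Bonk,
M.~Hlushchanka and A.~Iseli~\cite{BHI}. The principle that a $3$-dimensional
metric whose curvature is close to $-1$ both uniformly and in $L^2$ is close to
a hyperbolic metric is due to G.~Tian; see the work of U.~Hamenst\"adt and
F.~J\"ackel~\cite{Hamenstadt:Jackel}. We need it for orbifolds, so we include a
proof.

\subsection{Density of complex lengths}

By Lemma~\ref{lm:uniform}, the curve $\gamma$ has bounded geometry in all
admissible covers at once. Our main result says that its complex length is
nevertheless arbitrary.

\begin{Theorem}
\label{th:main}
For any $(S,\varphi,p,\gamma_0)$, the complex lengths of $\gamma$ in the
hyperbolic manifolds $M_\psi$, where $(\Sigma,\psi,\gamma)$ runs over all
admissible covers, are dense in $\UU$.
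\end{Theorem}

We prove Theorem~\ref{th:main} at the end of section~\ref{sec:outline}.

\subsection{Failure of uniformity in the genus}

The first two Corollaries treat the three assertions of the Theorem in
section~\ref{ss:two:metrics}.

\begin{Corollary}
\label{cor:thick}
There exist $\epsilon>0$ and pseudo-Anosov maps $\psi_k$ of closed surfaces with
$\epsilon$-thick axes such that $\sys M_{\psi_k}\to 0$. There is no $K$ such
that the hyperbolic and the singular Solv metrics of all $M_{\psi_k}$ are
equivariantly $K$-quasi-isometric.
\end{Corollary}

\begin{proof}
Fix any $(S,\varphi,p,\gamma_0)$. The function $\sys X_t$ is periodic; let
$\epsilon$ be its minimum. Choose admissible covers in which the hyperbolic
length of $\gamma$ in the mapping torus tends to zero, and apply
Lemma~\ref{lm:uniform}. An equivariant $K$-quasi-isometry changes stable
translation lengths by a factor of at most $K$.
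\end{proof}

\begin{Corollary}
\label{cor:thin}
For any $\epsilon>0$ there is a pseudo-Anosov map $\psi$ of a closed surface
such that $\sys M_\psi\ge 1/\epsilon$, while the axis of $\psi$ is not
$\epsilon$-thick.
\end{Corollary}

\begin{proof}
Take a square-tiled translation surface $S$ of genus two. Closed geodesics on
its Teichm\"uller curve go arbitrarily far into a cusp. Hence, there is an
affine pseudo-Anosov map $\varphi$ such that some point $X_t$ of its axis has a
flat cylinder of modulus greater than $\pi/\epsilon$. The core curve $\gamma_0$
has nonzero period, so it does not separate. Passing to a power, we may assume
that $\varphi$ fixes a zero $p$ of the Abelian differential. Then
$\ell_{X_t\setminus\{p\}}(\gamma_0)<\epsilon$, and by Lemma~\ref{lm:uniform} no
admissible cover has an $\epsilon$-thick axis.

By Theorem~\ref{th:main} there is an admissible cover whose mapping torus $M$
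satisfies $\ell_M(\gamma)>1/\epsilon$. Let $g_0:=\gamma$, and let
$g_1,\dots,g_k$ represent the unoriented primitive closed geodesics of $M$ of
length less than $1/\epsilon$. The element $\gamma$ is primitive, so no two of
the $g_j$ have conjugate nontrivial powers. The group $\pi_1M$ is virtually
special~\cite{Agol}, and hence \textit{omnipotent}~\cite{Wise}: there is an
integer $d\ge1$ such that for any positive integers $e_0,\dots,e_k$ the elements
$g_j$ have orders $de_j$ in some finite quotient.

Take $e_0=1$ and $e_1=\dots=e_k=e$, where $e\cdot\sys M\ge1/\epsilon$. Consider
the cover of $M$ defined by the preimage of the cyclic group generated by the
image of $\gamma$. If a conjugate of $g_j^n$, $j\ge1$, lies in this preimage,
then $e$ divides $n$. Thus, the cover has systole at least $1/\epsilon$. Since
$\gamma$ lifts to it, it is the mapping torus of an admissible cover.
\end{proof}

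The inequality of Bers concerns the endpoints of a Teichm\"uller segment. In a
fixed genus, the double limit theorem controls the curves which have bounded
length at a thick interior point. There is no such control uniformly in the
genus.

\begin{Corollary}
\label{cor:double:limit}
There exist $\epsilon>0$ and $\ell_0$ with the following property. For any
$\ell_1$ there is an $\epsilon$-thick Teichm\"uller segment $[Y_-,Y_+]$ with
midpoint $Y$ and a simple closed curve $\gamma$ such that
$$
\ell_Y(\gamma)\le\ell_0\qquad\text{and}\qquad
\ell_{Q(Y_-,Y_+)}(\gamma)\ge\ell_1\,.
$$
\end{Corollary}

\begin{proof}
Choose an admissible cover of a fixed $(S,\varphi,p,\gamma_0)$ with
$\ell_{M_\psi}(\gamma)>\ell_1$, and let $Y:=Y_0$. As $n\to\infty$, the groups
$Q(\psi^{-n}Y,\psi^nY)$ converge algebraically to the fiber group of $M_\psi$,
see~\cite[Chapter~3]{McMullen}. Take $n$ large and apply
Lemma~\ref{lm:uniform}.
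\end{proof}

\begin{NNRemark}
A uniform bound does hold on average. The complex length of $\gamma$ in
$Q(Y_-,Y_+)$ is holomorphic in one argument and antiholomorphic in the other.
Let $Y_-$ and $Y_+$ be independent and uniformly distributed on a circle
centered at $Y$ in a Teichm\"uller disc. By the mean value property, the
expectation of $\ell_{Q(Y_-,Y_+)}(\gamma)$ equals $\ell_Y(\gamma)$ in any genus.
\end{NNRemark}

Our proof gives no estimate for the genus of the examples.

\begin{Problem}
For fixed $\epsilon$, at what rate do the optimal constants $\epsilon'$ and $K$
of section~\ref{ss:two:metrics} degenerate as $g\to\infty$?
\end{Problem}

%======================================================================
\section{Outline of proofs}
\label{sec:outline}

We move the complex length by small steps, each of which is a branched cover.
A step is first performed in a manifold of infinite volume, where its effect
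can be read from the conformal boundary. It is then transplanted into a closed
manifold. These two operations are described by Theorems~\ref{th:model}
and~\ref{th:closing} below. In this section we derive Theorem~\ref{th:main}
from them. Their proofs occupy
sections~\ref{sec:locus}\,--\,\ref{sec:gluing}.

\subsection{Energy on a torus}

For $\lambda\in\UU$ let $T_\lambda:=\C/(2\pi i\Z+\lambda\Z)$. For nonzero
$\xi=(\xi_1,\xi_2)\in\R^2$, denote by $E_\lambda(\xi)$ the least energy
$\int|\omega|^2$ of a closed real $1$-form $\omega$ on $T_\lambda$ having periods
$\xi_1$ and $\xi_2$ along $2\pi i$ and $\lambda$. The minimum is attained by a
constant form, so
$$
E_\lambda(\xi)=\frac{|2\pi i\,\xi_2-\lambda\,\xi_1|^2}{2\pi\Re\lambda}\,.
$$
Endow $\UU$ with the hyperbolic metric $|d\lambda|/\Re\lambda$. The function
$\lambda\mapsto\log E_\lambda(\xi)$ is a Busemann function centered at the
boundary point $2\pi i\,\xi_2/\xi_1$. In particular,
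\begin{equation}
\label{eq:dist}
\dist(\lambda,\lambda')=\max_{\eta\ne0}\,
\log\frac{E_{\lambda'}(\eta)}{E_\lambda(\eta)}\,.
\end{equation}

\subsection{A model of infinite volume}

Let $N$ be a convex cocompact hyperbolic $3$-manifold of infinite volume, and
let $\overline N$ be its compactification by the conformal boundary. For a link
$L\subset N$ we denote by $(N,L)$ the orbifold with underlying space $N$ and
with singular locus $L$ of order two. A \textit{matching structure} on $(N,L)$
is a convex cocompact Kleinian group $G$, together with an isomorphism of
orbifolds
$$
(\overline N,L)\simeq\big(\HH\cup\Omega(G)\big)/G
$$
which is conformal on the boundary. Here $\Omega(G)$ is the domain of
discontinuity.

\begin{Theorem}
\label{th:model}
There exist absolute constants $c,C>0$ with the following property. Let
$M=\HH/\Gamma$ be a closed hyperbolic manifold, let $\gamma,h\in\Gamma$ be
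nontrivial, and let $\lambda$ be a complex length of $\gamma$. Let $\rho>0$,
$0<\delta\le1/2$ and $\xi\ne0$. Then there exist conjugates $h_1,\dots,h_m$ of
$h$ in $\Gamma$ and an integer $n\ge1$ such that:
\begin{itemize}
\item[{\rm (a)}] The elements $\gamma,h_1^n,\dots,h_m^n$ freely generate a
Schottky group $H$. Their closed geodesics in $N:=\HH/H$ have pairwise disjoint
embedded tubular neighborhoods of radius $\rho$.
\item[{\rm (b)}] The orbifold $(N,L)$, where $L$ is the union of the closed
geodesics of $h_1^n,\dots,h_m^n$, has a matching structure.
\item[{\rm (c)}] The closed geodesic of $\gamma$ in $N$, viewed as a curve in
$(N,L)$, has a complex length $\lambda'$ for the matching structure satisfying
\begin{equation}
\label{eq:step}
E_{\lambda'}(\xi)\le(1-c\delta)\,E_\lambda(\xi)
\qquad\text{and}\qquad
\dist(\lambda,\lambda')\le C\delta\,.
\end{equation}
\end{itemize}
\end{Theorem}

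It is essential that $c$ and $C$ do not depend on $M$, $h$ or $\rho$.
Parts (a) and (b) are proved in section~\ref{sec:locus}, and part (c) in
section~\ref{sec:variation}.

\subsection{Passing to closed orbifolds}

\begin{Theorem}
\label{th:closing}
Let $N$ be a convex cocompact cover of infinite volume of a closed hyperbolic
$3$-manifold $M$. Suppose that $(N,L)$ has a matching structure. Let
$\gamma\subset N\setminus L$ be a closed curve which has complex length
$\lambda'\in\UU$ for this structure. Then there exist intermediate covers
$N\to N_R\to M$, finite over $M$, such that as $R\to\infty$:
\begin{itemize}
\item[{\rm (a)}] any given compact subset of $N$ eventually embeds in $N_R$;
\item[{\rm (b)}] the closed orbifold $(N_R,L)$ is eventually hyperbolic, and the
complex length of $\gamma$ in it tends to $\lambda'$ modulo $2\pi i$.
\end{itemize}
\end{Theorem}

Theorem~\ref{th:closing} is proved in sections~\ref{sec:deformation}
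and~\ref{sec:gluing}.

\subsection{Passing to mapping tori}

The link $L$ consists of geodesics, while we have to branch along closed orbits
of the suspension flow. The following Lemma reconciles the two.

\begin{Lemma}
\label{lm:core}
Consider a lift to $\HH$ of a closed orbit of the suspension flow of $M_\psi$.
Let $h$ generate its stabilizer. For any sufficiently large $\rho$, the resulting
knot in $\HH/\langle h\rangle$ is carried to the closed geodesic by an isotopy
supported in the $\rho$-neighborhood of this geodesic.
\end{Lemma}

\begin{proof}
The universal cover of $M_\psi$ is the product of a plane with $\R$, and the
lifted orbit is a vertical line. Hence, the complement of the knot has
fundamental group $\Z^2$. Take a tubular neighborhood $V$ of the geodesic
containing the knot in its interior. The exterior of the knot in $V$ is
irreducible, since the knot is not contractible in $V$. It has fundamental
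group $\Z^2$ and two boundary tori, so it is the product of a torus with an
interval. Thus, the knot is a core of the solid torus $V$. Any two cores are
isotopic.
\end{proof}

Denote by $\Lambda\subset\UU$ the closure of the set of complex lengths
considered in Theorem~\ref{th:main}.

\begin{Proposition}
\label{pr:step}
For any $\lambda\in\Lambda$, any $\xi\neq0$ and any $0<\delta\le1/2$ there is
$\lambda'\in\Lambda$ satisfying~\eqref{eq:step}.
\end{Proposition}

\begin{proof}
By compactness of closed balls in $\UU$, it suffices to treat the case when
$\lambda$ is the complex length of $\gamma$ for an admissible cover
$(\Sigma,\psi,\gamma)$. Let $o$ be the closed orbit in $M:=M_\psi$ through a
preimage of $p$ of local degree one, and let $h$ be as in Lemma~\ref{lm:core}.
Choose $\rho$ so large that the Lemma applies, and that the closed lift of the
curve $\gamma\subset\Sigma$ to $\HH/\langle\gamma\rangle$ stays within distance
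$\rho$ of the closed geodesic. Apply Theorem~\ref{th:model}, and then
Theorem~\ref{th:closing}. We have to show that $\lambda'\in\Lambda$.

Take $R$ large. The tubes of Theorem~\ref{th:model}(a) embed disjointly in
$N_R$. Lifting the isotopy of Lemma~\ref{lm:core} to the tubes around $L$, we
carry $L$ to a union $L'$ of closed orbits lying over $o$. The isotopy does not
move the tube which contains the lifted curve $\gamma$. Thus, $(N_R,L')$ is a
hyperbolic orbifold in which $\gamma$ has complex length close to $\lambda'$. The
degree of $L'\to o$ does not depend on $R$, while the degree of $N_R\to M$ tends
to infinity. So some orbit over $o$ is not contained in $L'$.

Let $\Sigma_1\subset N_R$ be the component of the preimage of $\Sigma$ containing
$\gamma$. Then $N_R$ is the mapping torus of a lift $\psi_1:\Sigma_1\to\Sigma_1$
of a power of $\psi$, and the finite set $P_1:=\Sigma_1\cap L'$ is
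$\psi_1$-invariant. Choose a connected unramified double cover
$\Sigma_2\to\Sigma_1$ to which $\gamma$ lifts. The preimage $P_2$ of $P_1$ has
even cardinality, so there is a homomorphism
$H_1(\Sigma_2\setminus P_2)\to\Z/2$ equal to $1$ on the loop around every
puncture. The class of $\gamma$ in $H_1(\Sigma_2;\Z/2)$ is nonzero, since it
projects to the class of $\gamma_0$. Hence, we can choose the homomorphism to
vanish on $\gamma$. Let $\Sigma'\to\Sigma_2$ be the associated branched double
cover. The curve $\gamma$ lifts to it.

The group $\pi_1(\Sigma_1\setminus P_1)$ has finitely many subgroups of index
four, so a positive power of $\psi_1$ lifts to a map $\psi'$ of $\Sigma'$. All
points of $P_1$ have local degree one over $p$, and some point with this
property is not in $P_1$. Thus, $(\Sigma',\psi',\gamma)$ is admissible.

The map $M_{\psi'}\to N_R$ has local degree two over $L'$ and one elsewhere. It
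is therefore an orbifold cover of $(N_R,L')$, and $\gamma$ has the same complex
length in both. Letting $R\to\infty$ we get $\lambda'\in\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The trivial cover is admissible, so $\Lambda$ is not empty. Suppose that
$\lambda_*\in\UU\setminus\Lambda$, and let $\lambda$ be a point of $\Lambda$
nearest to $\lambda_*$. Choose $\xi$ such that the Busemann function
$\log E_{\,\cdot}(\xi)$ is centered at the endpoint of the ray from $\lambda$
through $\lambda_*$. This function and $\dist(\,\cdot\,,\lambda_*)$ are smooth
near $\lambda$ and have the same differential at $\lambda$. Hence, the point
$\lambda'\in\Lambda$ given by Proposition~\ref{pr:step} satisfies
$$
\dist(\lambda',\lambda_*)\le\dist(\lambda,\lambda_*)-c\delta+O(\delta^2)\,.
$$
For small $\delta$ this contradicts the choice of $\lambda$.
\end{proof}

%======================================================================
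\section{Choice of the branch locus}
\label{sec:locus}

In this section and in the next one we use the notation of
Theorem~\ref{th:model}. We work in the upper half-space model, where we
normalize $\gamma(z)=e^\lambda z$. Let $\ell:=\Re\lambda$. The annulus
$$
\cA:=\{z\in\C\ |\ 1<|z|<e^{\ell}\}
$$
is a fundamental domain for $T_\lambda=\C^*/\langle\gamma\rangle$. We measure
areas in the flat metric $|dz/z|^2$, so that $\cA$ has area $2\pi\ell$. By the
\textit{slab} we mean the set of points of the closed upper half-space whose
Euclidean norm lies in $(1,e^\ell)$.

Rescaling $\xi$, we may assume that the constant form with periods $\xi$ is
$dy$, where
$$
y=\Im(\kappa\log z)\,,\qquad|\kappa|=1\,.
$$
Then $E_\lambda(\xi)=2\pi\ell$.

\subsection{Adapted discs}

Let $\Delta$ be the closed unit disc. For $z_0\in\cA$ and $r>0$ let
$$
A_{z_0,r}(w):=z_0\,(1+r\bar\kappa w)\,.
$$
In the coordinate $w$ the level curves of $y$ are almost horizontal.

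Let $\sigma>0$ be a small absolute constant, to be fixed in
Lemma~\ref{lm:flap}. We say that the disc $B=A_{z_0,r}(\Delta)$ is
\textit{adapted} if $r<\sigma$, and if some conjugate of $h$ has an axis
$\alpha$ with endpoints $A_{z_0,r}(a^\pm)$ such that
\begin{equation}
\label{eq:endpoints}
|a^\pm\mp1/2|<\sigma\,.
\end{equation}
We regard the conjugate of $h$ as a part of the data. We take $\sigma$ so small
that the area of $B$ lies between $2r^2$ and $4r^2$.

\begin{Lemma}
\label{lm:ergodic}
Almost every $z_0\in\cA$ is the center of arbitrarily small adapted discs.
\end{Lemma}

\begin{proof}
Let $d_r\in\PSL$ be the map $w\mapsto rw$. Call $A\in\PSL$ generic if the
trajectory $\Gamma Ad_r$ accumulates everywhere in $\Gamma\backslash\PSL$ as
$r\to0$. By the ergodicity theorem of C.~Moore~\cite{Moore}, almost every $A$ is
generic.

The set of generic elements is invariant under right multiplication by the
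stabilizer of $0$. Indeed, the stabilizer is generated by the maps
$w\mapsto\beta w$, which commute with $d_r$, and by the maps
$u(w)=w/(1+\beta w)$, for which $d_r^{-1}ud_r$ tends to the identity. So
genericity depends only on $A(0)$, and $A_{z_0,1}$ is generic for almost every
$z_0$.

Now $A_{z_0,r}=A_{z_0,1}d_r$, and condition~\eqref{eq:endpoints} defines a
nonempty open subset of $\Gamma\backslash\PSL$.
\end{proof}

Let $V_0$ be the closed $\rho$-neighborhood of the axis of $\gamma$. For an
adapted disc $B_j$ with axis $\alpha_j$, let $V_j$ be the closed
$\rho$-neighborhood of $\alpha_j$. We include the endpoints of the axes in these
sets.

\begin{Lemma}
\label{lm:packing}
There exist pairwise disjoint adapted discs $B_1,\dots,B_m\subset\cA$ of total
area between $\pi\ell\delta$ and $2\pi\ell\delta$, such that $V_1,\dots,V_m$ lie
in the slab, and $V_0,V_1,\dots,V_m$ are pairwise disjoint.
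\end{Lemma}

\begin{proof}
For a disc $B$ let $B^*$ be the concentric disc whose radius is $e^\rho$ times
larger. If $B$ is adapted, the $\rho$-neighborhood of its axis lies in the closed
half-ball over $B^*$.

Suppose that finitely many discs, possibly none, have been chosen, and let $W$
be their complement in $\cA$. The sets $V_j$ constructed so far, including
$V_0$, are closed and do not meet $W$. By Lemma~\ref{lm:ergodic}, almost every
point of $W$ is the center of arbitrarily small adapted discs $B$ with the
following properties: $B^*\subset W$; the half-ball over $B^*$ misses these sets
$V_j$; the area of $B$ is less than $\pi\ell\delta$, and is at least
$e^{-2\rho}/2$ times the area of $B^*$.

By the Vitali covering theorem, finitely many disjoint discs $B^*$ of this kind
cover at least half of the area of $W$. Add the corresponding discs $B$ to the
collection. This keeps all the disjointness conditions, and multiplies the area
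of $W$ by at most $1-e^{-2\rho}/4$. After finitely many steps the total area of
the discs exceeds $\pi\ell\delta$. Discarding some discs we bring it into the
required range.
\end{proof}

Write $B_j=A_{z_j,r_j}(\Delta)$. By Lemma~\ref{lm:packing},
\begin{equation}
\label{eq:radii}
\frac{\pi\ell\delta}{4}\ \le\ \sum_{j=1}^m r_j^2\ \le\ \pi\ell\delta\,.
\end{equation}

\subsection{The Schottky group}

Let $h_j$ be the conjugate of $h$ with axis $\alpha_j$. For large $n$, choose two
planes orthogonal to $\alpha_j$, symmetric about a fixed point of $\alpha_j$, and
paired by $h_j^n$. They cut off half-balls over closed discs $B_j^\pm$, which
shrink to the endpoints of $\alpha_j$ as $n\to\infty$. Take $n$ so large that
$B_j^\pm$ lie in the interior of $B_j$, and that the half-balls over them miss
all $V_k$ with $k\ne j$.

The group $H=\langle\gamma,h_1^n,\dots,h_m^n\rangle$ is a classical Schottky
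group. The closed slab with the $2m$ small open half-balls removed is a
fundamental domain for it. The intersection of this domain with $V_j$ is a
fundamental domain for the action of $h_j^n$ on $V_j$, and the same holds for
$\gamma$ and $V_0$. This proves part (a) of Theorem~\ref{th:model}.

\subsection{The matching structure}

Cut $\overline N$ along the hemispheres over the circles $\partial B_j$. We get a
solid torus $Q_0$ with core $\gamma$, and solid tori $Q_1,\dots,Q_m$ whose cores
are the components of $L$.

Let $s_j$ be the rotation by $\pi$ about $\alpha_j$. In the coordinate $w$ it is
close to $w\mapsto1/(4w)$. Hence, for large $n$, every nontrivial element of
$\langle h_j^n,s_j\rangle\simeq\Z\times\Z/2$ maps the closed exterior of $B_j$ into
the interior of $B_j$. By the Klein combination theorem, the group
$$
G_0:=\langle H,s_1,\dots,s_m\rangle
=\langle\gamma\rangle*\langle h_1^n,s_1\rangle*\dots*\langle h_m^n,s_m\rangle
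$$
is discrete. Its Kleinian orbifold is obtained from $Q_0$ by attaching along each
hemisphere a solid torus with a singular core of order two. This orbifold is
compact, so $G_0$ is convex cocompact, and the identity map of $Q_0$ extends to
an isomorphism with $(\overline N,L)$.

By the Ahlfors--Bers theorem, a quasiconformal deformation $G$ of $G_0$ realizes
any prescribed conformal structure on the boundary. Prescribing the structure
of $\partial\overline N$ we obtain part (b) of Theorem~\ref{th:model}.

Denote by $\gamma'\in G$ the element corresponding to $\gamma$. We shall use the
homomorphism
\begin{equation}
\label{eq:chi}
\chi:G\to\Z/2\,,\qquad\chi(\gamma')=0\,,\quad\chi(h_j^n)=0\,,\quad\chi(s_j)=1\,.
\end{equation}
It takes the value $1$ on the meridians of $L$.

%======================================================================
\section{Variation of the complex length}
\label{sec:variation}

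We show that the quotient torus of $\gamma'$ is obtained from $T_\lambda$ by
sewing a flap into a slit in each disc $B_j$. Since the slits follow the level
curves of $y$, each flap lowers the energy by a definite fraction of the area
of $B_j$.

\subsection{One flap}

For $a^\pm$ satisfying~\eqref{eq:endpoints}, let $\hat\Delta$ be the double cover
of $\Delta$ branched at $a^\pm$. It is an annulus. Each of its boundary circles
$\partial_0$, $\partial_1$ projects homeomorphically onto $\partial\Delta$.

\begin{Lemma}
\label{lm:flap}
There exist absolute constants $c_0,C_0>0$ such that the following holds for all
sufficiently small $\sigma$. Let $v\in C^1(\Delta)$ satisfy $v(0)=0$ and
$|\nabla v|\le2$. Then there is a Lipschitz function $u$ on $\hat\Delta$, which
equals $v$ on $\partial_0$, vanishes near $\partial_1$ and near the two
ramification points, and has energy at most $C_0$. If, moreover,
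$|\nabla(v-\Im w)|\le2\sigma$, then $u$ can be chosen so that
$$
\int_{\hat\Delta}|du|^2\le\int_\Delta|dv|^2-c_0\,.
$$
\end{Lemma}

\begin{proof}
Let $\beta$ be a fixed cutoff function, equal to one on $\partial_0$ and
supported in the copy of $\{|w|\ge3/4\}$ adjacent to $\partial_0$. The function
$u=\beta v$ proves the first statement.

For the second statement, suppose first that $a^\pm=\pm1/2$ and $v=\Im w$. Then
$\hat\Delta$ consists of two sheets glued crosswise along the slit
$[-1/2,1/2]$. Let $u_0$ be equal to $\Im w$ on the sheet containing $\partial_0$
and to zero on the other sheet. This function is continuous and has energy
$\pi$. On one of the two discs lying over $\{|w|<1/4\}$ it equals
$\max(\Im w,0)$, which is not harmonic. Replacing it there by the harmonic
function with the same boundary values lowers the energy. So does any Lipschitz
function with these boundary values which is close enough to the harmonic one
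in the energy norm. We obtain a Lipschitz function of energy $\pi-3c_0$, where
$c_0>0$.

Near the ramification points this function is bounded by $|w-a^\pm|$. Cutting it
off within distance $t$ of these points costs energy $O(t^2)$. For small $t$ we
get a function $u_1$ with the required vanishing properties and with energy at
most $\pi-2c_0$.

In the general case, choose a diffeomorphism of $\Delta$ which takes $a^\pm$ to
$\pm1/2$, is the identity for $|w|\ge3/4$, and is $O(\sigma)$-close to the
identity in $C^1$. Compose $u_1$ with its lift to the double covers, and add
$\beta\cdot(v-\Im w)$. The energy of the result is at most $\pi-2c_0+O(\sigma)$,
while the energy of $v$ is $\pi+O(\sigma)$.
\end{proof}

\subsection{The quotient torus of $\gamma'$}

Let $\hat B_j$ be the double cover of $B_j$ branched at the endpoints of
$\alpha_j$. Remove from $T_\lambda$ the interiors of the discs $B_j$, and attach
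the annuli $\hat B_j$ along their circles $\partial_0$. Then delete the circles
$\partial_1$ and the preimages of the discs $B_j^\pm$. The resulting Riemann
surface $U$ is a torus with $3m$ holes. It comes with a locally conformal map
$$
f:U\to T_\lambda\setminus\bigcup_j\big(B_j^-\cup B_j^+\big)
\ \subset\ \partial\overline N=\Omega(G)/G\,.
$$
Choose simple closed curves $\mu,\nu$ in $T_\lambda\setminus\bigcup B_j$ which
represent the periods $2\pi i$ and $\lambda$ and cross once. We regard them as
curves in $U$.

\begin{Lemma}
\label{lm:embedding}
For some complex length $\lambda'$ of $\gamma'$ there is a conformal embedding
$F:U\to T_{\lambda'}$ which takes $\mu$ and $\nu$ to curves representing $2\pi i$
and $\lambda'$.
\end{Lemma}

\begin{proof}
The map $f$ sends a loop around a hole of $U$ either to $\partial B_j$, or to
$\partial B_j^\pm$ traversed twice. The first curve bounds a hemisphere disjoint
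from $L$. The second one is the square of a meridian of $L$. So both are trivial
in $G$. The curves $\mu$ and $\nu$ lie in $Q_0$, and represent $1$ and $\gamma'$.
Thus, the image of $\pi_1U$ in $G$ is $\langle\gamma'\rangle$, and $f$ lifts to
a map
$$
F:U\to\Omega(G)/\langle\gamma'\rangle\ \subset\
\big(\widehat\C\setminus\operatorname{Fix}\gamma'\big)/\langle\gamma'\rangle\,.
$$

Suppose that $F(x)=F(x')$ and $x\ne x'$. Then $x$ and $x'$ are the two preimages
of a point of some $B_j$. Join them by a path in $\hat B_j\cap U$. Its image under
$f$ is a loop whose total winding number about the endpoints of $\alpha_j$ is
odd, so the homomorphism~\eqref{eq:chi} equals $1$ on it. But this loop lifts to
a closed loop in $\Omega(G)/\langle\gamma'\rangle$. Hence, it is conjugate to a
power of $\gamma'$, on which $\chi$ vanishes. This contradiction shows that $F$
is injective.

The curves $F(\mu)$ and $F(\nu)$ cross once, so they form a basis of the homology
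of the target torus. Their monodromies are $1$ and $\gamma'$. Normalize $\gamma'$
as a multiplication by a number of modulus greater than one. In the logarithmic
coordinate the periods of the two curves are $\pm2\pi i$ and a complex length
$\lambda'$ of $\gamma'$. The sign is positive, because $F$ preserves the
orientation.
\end{proof}

\begin{proof}[Proof of part (c) of Theorem~\ref{th:model}]
On $B_j$ we have $dy=r_j\,dv_j$, where
$$
v_j(w)=\frac1{r_j}\Im\big(\kappa\log(1+r_j\bar\kappa w)\big)\,,
\qquad
|\nabla(v_j-\Im w)|\le\frac{r_j}{1-r_j}\le2\sigma\,.
$$
Let $u_j$ be the function on $\hat B_j$ given by the second statement of
Lemma~\ref{lm:flap}. It does not depend on $n$, so we may assume that it vanishes
near the preimages of $B_j^\pm$. We also assume that $B_j^\pm$ lie in
$\{|w|<3/4\}$.

Define a closed $1$-form $\omega$ on $U$ as $dy$ outside of the discs $B_j$, and as
$r_j\,du_j$ on $\hat B_j$. It has compact support in $U$. By
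Lemma~\ref{lm:embedding}, it extends by zero to a closed form on $T_{\lambda'}$
with periods $\xi$. Using conformal invariance of the energy
and~\eqref{eq:radii} we get
$$
E_{\lambda'}(\xi)\ \le\ \int_U|\omega|^2\ \le\ 2\pi\ell-c_0\sum_j r_j^2
\ \le\ \Big(1-\frac{c_0}{8}\,\delta\Big)E_\lambda(\xi)\,.
$$

Now take any $\eta$, normalized by $E_\lambda(\eta)=2\pi\ell$. The corresponding
constant form equals $r_j\,dv$ on $B_j$, where $v(0)=0$ and $|\nabla v|\le2$.
Repeating the construction with the functions $u=\beta v$ from the proof of
Lemma~\ref{lm:flap} we get
$$
E_{\lambda'}(\eta)\ \le\ 2\pi\ell+C_0\sum_j r_j^2
\ \le\ \Big(1+\frac{C_0}{2}\,\delta\Big)E_\lambda(\eta)\,.
$$
In view of~\eqref{eq:dist}, this proves~\eqref{eq:step} with $c=c_0/8$ and
$C=C_0/2$.
\end{proof}

%======================================================================
\section{Deformation of almost hyperbolic metrics}
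\label{sec:deformation}

\subsection{Hyperbolic metrics and flat connections}

Let $(O,g)$ be a closed Riemannian $3$-orbifold with Levi-Civita connection
$\nabla$. The cross product makes $E:=TO\otimes\C$ a bundle of Lie algebras
isomorphic to $\mathfrak{sl}(2,\C)$. Consider the connection
$$
D_Xs:=\nabla_Xs+i\,X\times s
$$
on $E$. Its curvature is $s\mapsto R(X,Y)s-(X\times Y)\times s$. We write it as
$s\mapsto\Phi(X,Y)\times s$, where $\Phi$ is an $E$-valued $2$-form. Thus,
$\Phi=0$ exactly when $g$ is hyperbolic. In this case the holonomy of $D$ is the
hyperbolic holonomy, under an identification of $\operatorname{SO}(3,\C)$ with
$\PSL$.

An $E$-valued $1$-form $a$ defines a connection $D+a$, where $a$ acts by the
cross product. Its curvature form is $\Phi+d_Da+\frac12[a\wedge a]$.

\begin{Lemma}
\label{lm:flat}
Suppose that $D+a$ is flat and that $|a|<1$ everywhere. Then $O$ has a hyperbolic
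metric whose associated flat connection is isomorphic to $D+a$.
\end{Lemma}

\begin{proof}
Write $D+a=\nabla'+i\,\theta(\cdot)\times$, where $\nabla'=\nabla+\Re a$ is a
metric connection, and $\theta=\operatorname{Id}+\Im a$ is an
orientation-preserving automorphism of $TO$. The imaginary and the real parts of
the flatness condition are
$$
d_{\nabla'}\theta=0\qquad\text{and}\qquad
R^{\nabla'}(X,Y)s=(\theta X\times\theta Y)\times s\,.
$$
By the first equation, $\theta^{-1}\nabla'\theta$ is the Levi-Civita connection of
the metric $g(\theta\,\cdot\,,\theta\,\cdot)$. By the second one, this metric has
curvature $-1$. The isomorphism is given by $\theta$.
\end{proof}

\subsection{A spectral gap}

Using the Hermitian metric on $E$, define the self-adjoint elliptic operator
$\cD:=d_D+d_D^*$ on $E$-valued forms. The following estimate is a version of the
formula of Y.~Matsushima and S.~Murakami~\cite{Matsushima:Murakami}. It does not
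require $g$ to be hyperbolic.

\begin{Lemma}
\label{lm:gap}
For any $E$-valued form $u$ one has $\|\cD u\|_{L^2}\ge\|u\|_{L^2}$.
\end{Lemma}

\begin{proof}
Let $e_1,e_2,e_3$ be a local oriented orthonormal frame. Denote by $\epsilon_j$
and $\iota_j$ the exterior and the interior multiplications, and let
$$
c_j:=\epsilon_j-\iota_j\,,\qquad
\hat c_j:=\epsilon_j+\iota_j\,,\qquad
\tau_j:=i\,e_j\times{}\,.
$$
The operators $\tau_j$ are Hermitian, so $\cD=\cD_0+\cT$, where
$$
\cD_0=\sum_jc_j\nabla_{e_j}\qquad\text{and}\qquad
\cT=\sum_j\hat c_j\otimes\tau_j\,.
$$
The endomorphism $\cT$ is parallel, and every $c_j$ anticommutes with every
$\hat c_k$. Hence, the self-adjoint operators $\cD_0$ and $\cT$ anticommute, and
$\|\cD u\|^2=\|\cD_0u\|^2+\|\cT u\|^2$.

The $\hat c_j$ are anticommuting involutions. We have $\sum\tau_j^2=2$, and
$[\tau_1,\tau_2]=i\tau_3$ together with its cyclic permutations. It follows that
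$$
\cT^2=2+J\cT\,,\qquad\text{where }J:=i\,\hat c_1\hat c_2\hat c_3\,.
$$
The operator $J$ is an involution commuting with $\cT$. So any eigenvalue $t$ of
$\cT$ satisfies $t^2=2\pm t$, which gives $|t|\ge1$.
\end{proof}

\subsection{Solving the flatness equation}

We say that a family of Riemannian orbifolds has \textit{bounded geometry} if
there is a ball in $\HH$ with the following property. Every point of every
orbifold of the family is the image of the center under a local orbifold
covering map defined on this ball. These maps are at most two-to-one, and the
induced metrics on the ball are uniformly equivalent to the hyperbolic metric
and are uniformly bounded in $C^2$. Let
$$
\|u\|_*:=\|u\|_{L^2}+\|u\|_{L^\infty}\,.
$$

\begin{Proposition}
\label{pr:deformation}
For a family of closed $3$-orbifolds of bounded geometry there exist
$\epsilon_0,C_1>0$ with the following property. If a member of the family
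satisfies $\|\Phi\|_*\le\epsilon_0$, then there is a smooth form $a$ such that
$D+a$ is flat and $\|a\|_*\le C_1\|\Phi\|_*$.
\end{Proposition}

\begin{proof}
All constants below depend only on the family. By Lemma~\ref{lm:gap}, the
operator $\cD$ is invertible. The interior $W^{1,q}$ estimates, $q>3$, applied in
the balls above give
$\|u\|_{L^\infty}\le C_2(\|\cD u\|_{L^\infty}+\|u\|_{L^2})$. Combined with
Lemma~\ref{lm:gap}, this yields $\|\cD^{-1}u\|_*\le C_3\|u\|_*$. We also have
$\|[a\wedge a']\|_*\le C_4\|a\|_*\|a'\|_*$.

The operator $\cD$ interchanges forms of even and of odd degree. If $\epsilon_0$ is
small, the contraction principle provides a $1$-form $a$ and a $3$-form $b$ such
that
\begin{equation}
\label{eq:fixed:point}
\cD(a+b)=-\Phi-\tfrac12[a\wedge a]\,,\qquad\|a+b\|_*\le2C_3\|\Phi\|_*\,.
\end{equation}
They are smooth by elliptic regularity.

The component of degree two of~\eqref{eq:fixed:point} says that $D+a$ has
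curvature $-d_D^*b$. By the Bianchi identity,
$d_Dd_D^*b=-[a\wedge d_D^*b]$. Pairing with $b$ we get
$$
\|d_D^*b\|_{L^2}^2\le C_5\,\|a\|_{L^\infty}\,\|d_D^*b\|_{L^2}\,\|b\|_{L^2}\,.
$$
Since $b$ has top degree, $\cD b=d_D^*b$. By Lemma~\ref{lm:gap}, the last factor
is at most $\|d_D^*b\|_{L^2}$. For small $\epsilon_0$ we have
$C_5\|a\|_{L^\infty}<1$, and therefore $d_D^*b=0$.
\end{proof}

%======================================================================
\section{Gluing near the conformal boundary}
\label{sec:gluing}

In this section we prove Theorem~\ref{th:closing}.

\subsection{Comparison of the ends}

Let $Z:=\partial\overline N$, and fix a conformal metric $k_0$ on $Z$. The
equidistant surfaces associated to $k_0$ identify the complement of a compact set
in $N$ with $Z\times(R_0,\infty)$. In these coordinates $(z,r)$ tends to $z$ as
$r\to\infty$, and the hyperbolic metric is
$$
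g=dr^2+e^{2r}k_0+k_1+e^{-2r}k_2\,,
$$
where $k_1,k_2$ are smooth symmetric tensors on $Z$; see, for
example,~\cite{Krasnov:Schlenker}. The matching structure has the same conformal
boundary, and its singular locus is compact. So, after increasing $R_0$, its
metric near infinity is
$$
g'=dr^2+e^{2r}k_0+k_1'+e^{-2r}k_2'
$$
with the same leading term. Measured in the metric $g$, the difference $g'-g$ and
its covariant derivatives are $O(e^{-2r})$.

Denote by $N(R)$ and by $N'(R)$ the compact parts of $N$ and of $\HH/G$ bounded by
the surfaces $r=R$. For large $R$ they contain the link and the curve $\gamma$.

\subsection{Closed orbifolds}

By the work of I.~Agol~\cite{Agol} and D.~Wise~\cite{Wise}, a convex cocompact
subgroup of $\pi_1M$ is an intersection of subgroups of finite index. By the
criterion of P.~Scott~\cite{Scott}, there is an intermediate cover
$N\to N_R\to M$, finite over $M$, in which $N(R+1)$ embeds. This proves part (a)
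of Theorem~\ref{th:closing}.

Remove $N(R)$ from $N_R$ and attach $N'(R+1)$, identifying the two copies of the
collar $Z\times(R,R+1]$. Let $O_R$ be the resulting closed orbifold. By the
definition of a matching structure and by uniqueness of collars, $O_R$ is
isomorphic to $(N_R,L)$ in a way which respects the curve $\gamma$.

On the collar we interpolate between $g'$ and $g$ using a fixed cutoff function
of $r-R$. This defines a metric on $O_R$ which is hyperbolic outside of the
collar. On the collar $|\Phi|=O(e^{-2R})$, and the collar has volume
$O(e^{2R})$. Hence,
\begin{equation}
\label{eq:small}
\|\Phi\|_*=O(e^{-R})\,.
\end{equation}
The family $O_R$ has bounded geometry. Indeed, the injectivity radius of $N_R$ is
at least that of $M$, the convex cocompact orbifold $\HH/G$ does not depend on
$R$, and the metric on the collar is $O(e^{-2R})$-close to $g$ in $C^2$.

\begin{proof}[Proof of part (b) of Theorem~\ref{th:closing}]
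By~\eqref{eq:small} and Proposition~\ref{pr:deformation}, for large $R$ the
orbifold $O_R$ carries a flat connection $D+a$ with
$\|a\|_{L^\infty}=O(e^{-R})$. By Lemma~\ref{lm:flat}, it is the flat connection of
a hyperbolic metric on $O_R$.

Represent $\gamma$ by a smooth loop in $\HH/G$ which avoids the singular locus.
Neither this loop nor the connection $D$ along it depends on $R$. So the holonomy
of $D+a$ along the loop tends to the holonomy of $D$, which has complex length
$\lambda'$. Theorem~\ref{th:closing} is proved.
\end{proof}

\end{document}
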